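\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,bm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\bchi}{\bm{\chi}}
\newcommand{\bpsi}{\bm{\psi}}
\newcommand{\Lr}{\textup{Ld}(1,\X)}
\newcommand{\Phr}{\Phi_{\textup{rand}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\begin{document}

\title{Values of $L'/L(1,\chi)$ at the scale $1/\log q$}
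\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $m_q$ be the minimum of $|L'/L(1,\chi)|$ over the non-principal Dirichlet characters modulo a prime $q$. We prove unconditionally that $m_q\ll 1/\log q$, improving the bound $m_q\ll\log\log q/\sqrt{\log q}$ of Lamzouri and Languasco. We also obtain an asymptotic formula for the number of values $L'/L(1,\chi)$ in a small disc of radius $r$, as soon as $r\log q\to\infty$, and we show that the discrepancy between these values and their random model is $O(1/\log q)$ over all convex sets. The proofs rest on an estimate for the characteristic function which uses the group structure of the characters and a Gaussian approximation in high dimension.
\end{abstract}
\maketitle

\section{Introduction}
Throughout, $q$ is a large prime, $\chi$ is a Dirichlet character modulo $q$, and $\chi_0$ is the principal character. The numbers $L'/L(1,\chi)$ with $\chi\ne\chi_0$ appear in Ihara's theory of Euler--Kronecker constants \cite{Ih}: their sum, plus Euler's constant, is the Euler--Kronecker constant of the $q$-th cyclotomic field. We ask how close to the origin they come, that is, we study
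\[
m_q:=\min_{\chi\neq\chi_0 \bmod q}\Bigl|\frac{L'}{L}(1,\chi)\Bigr|.
\]
Lamzouri and Languasco \cite[Theorem 1.1]{LL} proved that
\begin{equation}\label{LLbound}
m_q\ll\frac{\log\log q}{\sqrt{\log q}},
\end{equation}
and we know of no later improvement. After computing $m_q$ for $q\le 10^7$, they conjectured that $q^{-1-\varepsilon}\ll_\varepsilon m_q\ll_\varepsilon q^{-1/2+\varepsilon}$. Our main result doubles the exponent of $\log q$ in \eqref{LLbound} and removes the double logarithm.

\begin{thm}\label{Main}
For every large prime $q$ we have
\[
m_q\ll\frac{1}{\log q}.
\]
More precisely, $L'/L(1,\chi)\ll 1/\log q$ for at least $q/(\log q)^2$ non-principal characters $\chi \bmod q$. The implied constants are absolute and effective.
\end{thm}

As in \cite{LL}, we compare $L'/L(1,\chi)$ with a random model. Let $\X$ be a completely multiplicative function whose values at the primes are independent and uniform on the unit circle, and put
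\[
\Lr:=-\sum_{n\ge 1}\frac{\Lambda(n)\X(n)}{n}=-\sum_p\frac{(\log p)\X(p)}{p-\X(p)} .
\]
These series converge almost surely and in mean square. The law $\nu$ of $\Lr$ has a smooth positive density $g$ on $\C$ (see Lemma \ref{Model}). Ihara, Murty and Shimura \cite{IMS} showed that $\nu$ is the limit of the measures
\[
\nu_q(\K):=\frac1{q-1}\Bigl|\Bigl\{\chi\ne\chi_0 \bmod q:\ \frac{L'}{L}(1,\chi)\in\K\Bigr\}\Bigr| .
\]
Theorem \ref{Main} comes from a local form of this convergence. Write $D(z,r)$ for the closed disc with centre $z$ and radius $r$.

\begin{thm}\label{Local}
Uniformly for $z\in\C$ and $1/\log q\le r\le 1$ we have
\[
\nu_q\bigl(D(z,r)\bigr)=\nu\bigl(D(z,r)\bigr)+O\Bigl(\frac{r}{\log q}\Bigr).
\]
In particular, if $z$ is fixed, $r\to0$ and $r\log q\to\infty$, then $|L'/L(1,\chi)-z|\le r$ for $(1+o(1))\pi g(z)r^2q$ characters $\chi\ne\chi_0$.
\end{thm}

The bound \eqref{LLbound} was deduced from the estimate $\nu_q(\K)-\nu(\K)\ll(\log\log q)^2/\log q$ for axis-parallel rectangles $\K$ \cite[Theorem 1.5]{LL}, which was proved by the method of Lamzouri, Lester and Radziwi\l\l\ \cite{LLR}. We improve this too.

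\begin{thm}\label{Discrepancy}
Uniformly over all convex Borel sets $\K\subset\C$ we have
\[
\nu_q(\K)-\nu(\K)\ll\frac1{\log q}.
\]
\end{thm}

Related questions have been studied for quadratic characters. For quadratic twists of suitable automorphic $L$-functions by discriminants up to $X$, Akbary and Hamieh \cite{AH} obtained the discrepancy bound $(\log\log X)^2/\log X$ for the logarithmic derivative at $1+it$, and the same bound for its least modulus when the values are real. Hamieh and McClenagan \cite{HM} treated $L'/L(\sigma,\chi_d)$ for $1/2<\sigma<1$. The recent preprint \cite{Quad} gives discrepancy bounds of the shape $(\log X\log\log X)^{-\sigma}$ for values of quadratic Dirichlet $L$-functions.

For $z,w\in\C^N$ put $\ip zw:=\re\sum_j z_j\overline{w_j}$, and for $\xi\in\C$ define the characteristic functions
\[
\Phi_q(\xi):=\int_\C e^{i\ip{\xi}{z}}\,d\nu_q(z),\qquad \Phr(\xi):=\int_\C e^{i\ip{\xi}{z}}\,d\nu(z).
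\]
The three theorems above are consequences of the next one.

\begin{thm}\label{Characteristic}
There is an absolute constant $c_0\in(0,1)$ such that, for $|\xi|\le c_0\log q$,
\[
\Phi_q(\xi)=\Phr(\xi)+O\bigl((\log q)^{-9}\bigr).
\]
\end{thm}

The method of moments gives this in the range $|\xi|\le b_0\log q/(\log\log q)^2$ \cite[Theorem 4.1]{LL}. Our gain over \eqref{LLbound} therefore has two sources. The first is simple: we smooth locally, rather than applying a global discrepancy bound to a small square. With the range of \cite{LL}, this alone would give $m_q\ll(\log\log q)^2/\log q$. The second is the longer range in Theorem \ref{Characteristic}, whose proof takes up most of the paper.

Here is the idea of that proof. By H\"older's inequality, used as in Vinogradov's method or in the work of Bombieri and Iwaniec \cite{BI}, we pass to a bilinear phase in which each variable is a signed sum of $R\approx(\log q)^{1/10}$ characters. The effect is to multiply $\xi$ by $R$, so that about $(\log q)^{11/10}$ primes now contribute to the oscillation. Quadratic forms in this many values $\chi(p)$ are concentrated outside a set of characters of density $q^{-c}$, and this can be seen from the available moments, of order $\log q/\log\log q$. Such strong concentration lets us replace one of the two variables by a Gaussian vector, after which the cancellation can be computed.

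Theorem \ref{Main} remains far from the power saving conjectured in \cite{LL}, and we prove no lower bound for $m_q$. Remark \ref{Limit} explains why our argument stops at $1/\log q$.

The paper is organised as follows. In Section \ref{RandomSec} we deduce Theorems \ref{Main}, \ref{Local} and \ref{Discrepancy} from Theorem \ref{Characteristic}. Section \ref{FormsSec} contains the concentration estimates, and Section \ref{GaussSec} the Gaussian approximation. Theorem \ref{Characteristic} is proved in Section \ref{DecaySec}.

\medskip
\textbf{Notation.} We write $\LL:=\log q$. The symbols $\ex_\chi$ and $\pr_\chi$ refer to the uniform measure on all $q-1$ characters. We regard $\C^N$ as the Euclidean space $\R^{2N}$, with inner product $\ip\cdot\cdot$ and norm $|\cdot|$, and $\|A\|$ is the operator norm of a matrix $A$. Products of vectors are taken coordinatewise. The prime $q$ is always large in terms of any fixed parameters. Results of \cite{LL} are numbered as in the arXiv version.

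\section{The random model, and the deduction of Theorems \ref{Main}, \ref{Local} and \ref{Discrepancy}}\label{RandomSec}

The following facts are essentially contained in \cite[Section 2]{LL}.

\begin{lem}\label{Model}
We have $\Phr(\xi)\ll e^{-c|\xi|}$ for some absolute $c>0$. The measure $\nu$ has a smooth density $g$, and $0<g(z)\ll(1+|z|)^{-3}$ for all $z\in\C$.
\end{lem}

\begin{proof}
Let $|\xi|\ge2$. The variables $y_p=\ip{\xi}{-(\log p)\X(p)/(p-\X(p))}$ are independent, with mean $0$ and variance $|\xi|^2(\log p)^2/(2p^2-2)$. If $p>C|\xi|\log|\xi|$ with $C$ large, then $|y_p|\le1$, and so $|\ex e^{iy_p}|\le 1-\ex(y_p^2)/3$. Multiplying over these primes gives the bound for $\Phr$. By Fourier inversion, $\nu$ has a density $g$ which is smooth, bounded and Lipschitz.

The positivity of $g$ is \cite[Corollary 2.4]{LL}, which rests on work of Borchsenius and Jessen \cite{BJ}. By \cite[Proposition 2.5]{LL}, all moments of $|\Lr|$ are finite. Since $g\ge g(z)/2$ on a disc about $z$ whose radius is $\gg g(z)$ and at most $1$, we get $g(z)^3\ll\pr(|\Lr|\ge|z|-1)\ll(1+|z|)^{-9}$.
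\end{proof}

Put $\omega(z):=(1+|z|)^{-3}+\LL^{-6}$.

\begin{pro}\label{Smoothing}
Assume Theorem \ref{Characteristic}. If $1/\LL\le r\le1$ and $\K\subset D(z_0,r)$ is a convex Borel set, then
\[
\nu_q(\K)-\nu(\K)\ll \frac{r\,\omega(z_0)}{\LL}.
\]
\end{pro}

\begin{proof}
Let $\delta=1/(c_0\LL)$. We may assume that $r\ge\delta$. Fix an even Schwartz probability density $w$ on $\C$ such that $w\gg1$ on $D(0,1)$ and the Fourier transform of $w$ is supported in $D(0,1)$. For instance, take the normalised square of the Fourier transform of an even non-negative bump function supported in $D(0,1/2)$. Put $w_\delta(z)=\delta^{-2}w(z/\delta)$. Fourier inversion and Theorem \ref{Characteristic} give
\begin{equation}\label{smoothed}
\bigl((\nu_q-\nu)*w_\delta\bigr)(z)\ll\delta^{-2}\LL^{-9}\ll\LL^{-7}.
\end{equation}
By Lemma \ref{Model} we have $(\nu*w_\delta)(z)\ll(1+|z|)^{-3}$. Since $w_\delta\gg\delta^{-2}$ on $D(0,\delta)$, it follows that
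\begin{equation}\label{smalldisc}
(\nu_q+\nu)\bigl(D(z,\delta)\bigr)\ll\delta^2\omega(z).
\end{equation}
Now write
\[
\nu_q(\K)-\nu(\K)=\int_\K(\nu_q-\nu)*w_\delta+\int_\C(\mathbf 1_\K-\mathbf 1_\K*w_\delta)\,d(\nu_q-\nu).
\]
The first integral is $\ll r^2\LL^{-7}$ by \eqref{smoothed}, which is acceptable. The second integrand is $\ll(1+\dist(z,\partial\K)/\delta)^{-6}$. By convexity $\partial\K$ has length $O(r)$. Hence, for $n\ge0$, the points within $2^n\delta$ of $\partial\K$ can be covered by $O(4^nr/\delta)$ discs of radius $\delta$, at whose centres $\omega\ll8^n\omega(z_0)$. By \eqref{smalldisc}, the second integral is
\[
\ll\sum_{n\ge0}2^{-6n}\,32^n\,r\delta\,\omega(z_0)\ll r\delta\,\omega(z_0).\qedhere
\]
\end{proof}

\begin{proof}[Deduction of Theorems \ref{Main}, \ref{Local} and \ref{Discrepancy}]
Theorem \ref{Local} follows from the case $\K=D(z,r)$ of Proposition \ref{Smoothing}, as $g$ is continuous and positive. Taking $z=0$ and $r=C/\LL$, we get
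\[
\nu_q\bigl(D(0,C/\LL)\bigr)\ge\frac{g(0)C^2-O(C)}{\LL^2}\ge\frac2{\LL^2}
\]
if $C$ is a large absolute constant. This proves Theorem \ref{Main}.

For Theorem \ref{Discrepancy}, divide the square $Q=[-\lceil\LL\rceil,\lceil\LL\rceil)^2$ into half-open unit squares, and apply Proposition \ref{Smoothing} to their intersections with $\K$. The sum of $\omega$ over their centres is $O(1)$, so $\nu_q(\K\cap Q)-\nu(\K\cap Q)\ll1/\LL$. By Lemma \ref{Model}, $\nu(\C\setminus Q)\ll1/\LL$. The case $\K=\C$ of the preceding estimate then gives $\nu_q(\C\setminus Q)\le1-\nu_q(Q)\ll1/\LL$, and the theorem follows.
\end{proof}

\section{Linear, quadratic and bilinear forms in the values $\chi(p)$}\label{FormsSec}

Set
\[
k:=\Bigl\lfloor\frac{\LL}{1000\log\LL}\Bigr\rfloor,\qquad\kappa:=10^{-5},
\]
so that $\LL^{804k}<q$ and $\LL^{-k/50}\le q^{-\kappa}$. For positive integers $m,n<q$ we have $\ex_\chi\chi(m)\overline{\chi(n)}=\ex\,\X(m)\overline{\X(n)}$. Therefore
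\begin{equation}\label{matching}
\ex_\chi P(\chi)=\ex\,P(\X)
\end{equation}
whenever $P(\chi)$ is a polynomial of degree at most $4k$ in the numbers $\chi(n)$ and $\overline{\chi(n)}$ with $n\le\LL^{201}$.

Let $p_j$ be the $j$-th prime. Call a set $I$ of positive integers \emph{admissible} if $p_j\le\LL^{201}$ for all $j\in I$. We then write $\chi_I:=(\chi(p_j))_{j\in I}\in\C^I$, and we define $\X_I$ in the same way.

\begin{lem}\label{Forms}
Let $I$ be admissible, $N=|I|$ and $b\in\C^I$.
\begin{itemize}
\item[(i)] We have $\pr_\chi\bigl(|\ip b{\chi_I}|>3\LL^{0.45}|b|\bigr)\le\exp(-2\LL^{0.9})$.
\item[(ii)] If $\sum_j|b_j|\le\kappa\LL$ and $|b|^2\le\LL^{0.95}$, then $\ex_\chi\exp|\ip b{\chi_I}|\le4\exp(|b|^2)$.
\item[(iii)] For every real symmetric $2N\times2N$ matrix $A$,
\[
\pr_\chi\Bigl(\bigl|\ip{A\chi_I}{\chi_I}-\tfrac12\tr A\bigr|>\LL^{0.51}\sqrt N\,\|A\|\Bigr)\le q^{-\kappa}.
\]
\end{itemize}
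\end{lem}

\begin{proof}
Expanding $|\sum_j\overline{b_j}\X(p_j)|^{2m}$ shows that, for all $m\ge1$,
\begin{equation}\label{Khintchine}
\ex\,\ip b{\X_I}^{2m}\le m!\,|b|^{2m}\le(m|b|^2)^m .
\end{equation}
By \eqref{matching}, the same bound holds for $\ell:=\ip b{\chi_I}$ if $m\le2k$. Markov's inequality with $m=\lceil\LL^{0.9}\rceil$ bounds the probability in (i) by $8^{-m}$, as required.

With $m=k$ we find that $|\ell|>\LL^{0.51}|b|$ has probability at most $\LL^{-k/50}\le q^{-\kappa}$. Under the hypotheses of (ii) we have $e^{|\ell|}\le q^\kappa$, so this event contributes at most $1$ to the mean. Off this event $|\ell|\le\LL^{0.985}=o(k)$, and hence
\[
e^{|\ell|}\le2\cosh \ell\le1+2\sum_{0\le m\le k}\frac{\ell^{2m}}{(2m)!}.
\]
The right side has mean at most $1+2\exp(|b|^2)$. This proves (ii).

Part (iii) is a weak inequality of Hanson--Wright type, and we use the standard decoupling argument (see \cite{RV}). Split $A$ into $2\times2$ blocks $A_{jl}$ with $j,l\in I$. For $|z|=1$ we have $\ip{A_{jj}z}z-\frac12\tr A_{jj}=\ip{b_j'}{z^2}$ for some $b_j'\in\C$ with $|b_j'|\le\|A\|$. The variables $\X(p_j)^2$ are again independent and uniform on the circle. So by \eqref{Khintchine}, the contribution of the diagonal blocks to $\ip{A\X_I}{\X_I}-\frac12\tr A$ has $L^{2k}$ norm at most $\sqrt{kN}\|A\|$.

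The contribution of the other blocks is the average, over all $B\subset I$, of $4\ip{A\X_B}{\X_{I\setminus B}}$, where the vectors are extended by zero to $I$. Conditioning on $\X_B$ and using \eqref{Khintchine}, we see that each of these terms has $L^{2k}$ norm at most $4\sqrt{kN}\|A\|$. By \eqref{matching} and Markov's inequality, the probability in (iii) is at most $(25k/\LL^{1.02})^k\le\LL^{-k/50}\le q^{-\kappa}$.
\end{proof}

Let $R$ be the largest even integer not exceeding $\LL^{1/10}$. We write $\bchi=(\chi_1,\dots,\chi_R)$ and $\bpsi=(\psi_1,\dots,\psi_R)$ for $R$-tuples of characters, taken independently and uniformly at random, and we define
\[
S_I(\bchi):=\frac1{\sqrt R}\sum_{a=1}^R(-1)^a(\chi_a)_I\in\C^I .
\]
For $\mu\in\C^I$ we have
\begin{equation}\label{bilinear}
\ip{\mu S_I(\bchi)}{S_I(\bpsi)}=\frac1R\sum_{a,b=1}^R(-1)^{a+b}\re\sum_{j\in I}\mu_j\,(\chi_a\overline{\psi_b})(p_j).
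\end{equation}

\begin{lem}\label{Sums}
Let $I$ be admissible, $N=|I|$ and $\mu\in\C^I$. Each of the following holds for all $\bchi$ outside a set of probability at most $\exp(-\LL^{0.9})$.
\begin{itemize}
\item[(i)] If $N\ge\LL^{1.09}$, then
\begin{equation}\label{norm}
\bigl||S_I(\bchi)|^2-|I|\bigr|\le\LL^{-1/25}|I|.
\end{equation}
\item[(ii)] If $\sum_j|\mu_j|\le\kappa R\LL$ and $|\mu|^2\le R^2\LL^{0.95}$, then
\[
\ex_{\bpsi}\exp\bigl|\ip{\mu S_I(\bchi)}{S_I(\bpsi)}\bigr|\le\exp(|\mu|^2+2\LL).
\]
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $U_a=\sum_{b\le a}(-1)^b(\chi_b)_I$, so that
\[
|U_a|^2-|U_{a-1}|^2-N=2(-1)^a\ip{U_{a-1}}{(\chi_a)_I}.
\]
By Lemma \ref{Forms}(i), outside a set of probability $R\exp(-2\LL^{0.9})$ the right side is at most $6\LL^{0.45}|U_{a-1}|$ in modulus for every $a$. As long as $|U_{a-1}|^2\le2RN$, this is at most $9\sqrt{\LL N}\le\LL^{-1/25}N$. By induction, $||U_a|^2-aN|\le a\LL^{-1/25}N$ for all $a\le R$.

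(ii) Put $\ell(\chi)=R^{-1}\re\sum_j\mu_j\chi(p_j)$ and $V(\bchi)=\ex_\psi\prod_a\exp|\ell(\chi_a\overline\psi)|$. By \eqref{bilinear}, the mean to be estimated is at most $V(\bchi)^R$. For fixed $\psi$, the characters $\chi_a\overline\psi$ are independent and uniform, so Lemma \ref{Forms}(ii) gives $\ex_{\bchi}V(\bchi)\le4^R\exp(|\mu|^2/R)$. By Markov's inequality, outside a set of probability $\exp(-\LL^{0.9})$ we have
\[
V(\bchi)^R\le4^{R^2}\exp(|\mu|^2+R\LL^{0.9})\le\exp(|\mu|^2+2\LL).\qedhere
\]
\end{proof}

\section{Approximating a Gaussian vector by sums of characters}\label{GaussSec}

In this section $0<\eta<1/5$ is fixed, and $I$ is an admissible set whose cardinality $N$ satisfies
\begin{equation}\label{Nrange}
\LL^{1.09}\le N\le\tfrac14\kappa\eta R\LL .
\end{equation}
Let $Z$ be a Gaussian vector in $\C^I$ with density $\pi^{-N}e^{-|z|^2}$. Its real coordinates have variance $1/2$, and $\ex|Z|^2=N$. We show that any set of tuples which is not too thin provides a good approximation to $Z$.

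\begin{pro}\label{Net}
Let $\E$ be a set of tuples $\bchi$, of probability at least $\exp(-\LL^{0.9})$, all of whose elements satisfy \eqref{norm}. Then
\[
\ex\min_{\bchi\in\E}|Z-S_I(\bchi)|^2\le11\eta N .
\]
\end{pro}

We use Lindeberg's method of replacing the summands by Gaussians one at a time; see Zhai \cite{Zh} for another use of it in high dimension. Here the number $R$ of summands is much smaller than the dimension, and Lemma \ref{Forms}(iii) makes up for this. For a Lipschitz function $\varphi$ on $\C^I$ and $t>0$, put $\varphi_t(x):=\ex\,\varphi(x+\sqrt tZ)$. This function is smooth, and $\partial_t\varphi_t=\frac14\Delta\varphi_t$.

\begin{lem}\label{OneStep}
Let $\varphi:\C^I\to\R$ be differentiable. Suppose that $|\nabla\varphi|\le2\sqrt N$ and that $\nabla\varphi$ is $\eta^{-1}$-Lipschitz. Fix $x\in\C^I$, $t\ge\eta$ and a sign, and put $v=\pm\chi_I/\sqrt R$. Then
\[
\pr_\chi\Bigl(|\varphi_t(x+v)-\varphi_{t+1/R}(x)|>\frac{\eta N}R\Bigr)\le2\exp(-2\LL^{0.9}).
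\]
\end{lem}

\begin{proof}
The Hessian $A(y)$ of $\varphi$ exists almost everywhere, and we put $A(y)=0$ elsewhere. It is symmetric, $\|A(y)\|\le1/\eta$, and the Hessian of $\varphi_t$ at $y$ is $\ex A(y+\sqrt tZ)$. Note that $|v|^2=N/R$. The error terms below depend only on $\eta$.

Gaussian integration by parts gives
\[
\nabla\Delta\varphi_t(y)=\frac2{\sqrt t}\,\ex\bigl(A(y+\sqrt tZ)Z\bigr),\qquad\text{so}\qquad|\nabla\Delta\varphi_t|\le2\eta^{-3/2}\sqrt N .
\]
Hence, for $0\le r\le1$, both $\Delta\varphi_t(x+rv)$ and $\Delta\varphi_{t+r/R}(x)=\ex\,\Delta\varphi_t(x+\sqrt{r/R}\,Z)$ are equal to $\Delta\varphi_t(x)+O(N/\sqrt R)$. In particular, the heat equation yields
\begin{equation}\label{heat}
\varphi_{t+1/R}(x)-\varphi_t(x)=\frac{\Delta\varphi_t(x)}{4R}+o\Bigl(\frac NR\Bigr).
\end{equation}
On the other hand, by Taylor's formula,
\begin{equation}\label{Taylor}
\varphi_t(x+v)-\varphi_t(x)=\ip{\nabla\varphi_t(x)}v+\int_0^1(1-r)\,\ex_Z\ip{A(x+rv+\sqrt tZ)v}v\,dr.
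\end{equation}
By Lemma \ref{Forms}(i), outside a set of probability $\exp(-2\LL^{0.9})$ the first term is at most $6\LL^{0.45}\sqrt{N/R}$ in modulus. This is $o(N/R)$, since $N/R\ge\LL^{0.99}$.

To treat the integral, let $\mathcal B$ be the set of pairs $(y,\chi)$ for which
\[
\Bigl|\ip{A(y)v}v-\frac{\tr A(y)}{2R}\Bigr|>\frac{\LL^{0.51}\sqrt N}{\eta R}.
\]
The right side is $o(N/R)$, and the left side is always at most $2N/(\eta R)$. For each fixed $y$, Lemma \ref{Forms}(iii) gives $\pr_\chi((y,\chi)\in\mathcal B)\le q^{-\kappa}$.

In \eqref{Taylor} the point $y$ depends on $\chi$, and we remove this dependence by a change of measure. Put $w=rv/\sqrt t$. The law of $Z+w$ has density $\exp(2\ip zw-|w|^2)$ with respect to that of $Z$, and the mean square of this density is $\exp(2|w|^2)$. By \eqref{Nrange} we have $|w|^2\le N/(\eta R)\le\kappa\LL/4$. The Cauchy--Schwarz inequality now gives
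\[
\pr_{\chi,Z}\bigl((x+rv+\sqrt tZ,\chi)\in\mathcal B\bigr)\le q^{\kappa/4}\,\pr_{\chi,Z}\bigl((x+\sqrt tZ,\chi)\in\mathcal B\bigr)^{1/2}\le q^{-\kappa/4}.
\]
Thus, for all $\chi$ outside a set of probability $q^{-\kappa/8}$,
\[
\int_0^1\pr_Z\bigl((x+rv+\sqrt tZ,\chi)\in\mathcal B\bigr)\,dr\le q^{-\kappa/8}.
\]
For such $\chi$, the integral in \eqref{Taylor} equals
\[
\frac1{2R}\int_0^1(1-r)\Delta\varphi_t(x+rv)\,dr+o\Bigl(\frac NR\Bigr)=\frac{\Delta\varphi_t(x)}{4R}+o\Bigl(\frac NR\Bigr).
\]
Comparison with \eqref{heat} finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Net}]
The function $h(x)=\max_{\bchi\in\E}\ip x{S_I(\bchi)}$ is convex, and it is $2\sqrt N$-Lipschitz by \eqref{norm}. Let
\[
\varphi(x)=\min_y\Bigl(h(x+y)+\frac{|y|^2}{2\eta}\Bigr)
\]
be its Moreau envelope. It is classical that $\varphi$ is convex and differentiable, with $\eta^{-1}$-Lipschitz gradient \cite{Mor}. Directly from the definition, $\varphi$ is $2\sqrt N$-Lipschitz and $h-2\eta N\le\varphi\le h$.

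For $0\le a\le R$, put $x_a=R^{-1/2}\sum_{b\le a}(-1)^b(\chi_b)_I$ and $t_a=\eta+1-a/R$. We apply Lemma \ref{OneStep} to $\chi_a$, with $\chi_1,\dots,\chi_{a-1}$ fixed. It shows that
\[
\varphi_{t_a}(x_a)\le\varphi_{t_{a-1}}(x_{a-1})+\eta N/R\qquad(1\le a\le R)
\]
for all $\bchi$ outside a set of probability $2R\exp(-2\LL^{0.9})$. This is less than the probability of $\E$. Summing over $a$, we therefore find $\bchi\in\E$ such that $S=S_I(\bchi)$ satisfies
\[
\varphi_\eta(S)\le\varphi_{1+\eta}(0)+\eta N\le\sqrt{1+\eta}\;\ex\,h(Z)+\eta N .
\]
By Jensen's inequality, and because $\bchi\in\E$,
\[
\varphi_\eta(S)\ge\varphi(S)\ge h(S)-2\eta N\ge|S|^2-2\eta N\ge(1-3\eta)N .
\]
Hence $\ex\,h(Z)\ge(1-5\eta)N$. It remains to take expectations in the inequality
\[
\min_{\bchi\in\E}|Z-S_I(\bchi)|^2\le|Z|^2+(1+\eta)N-2h(Z).\qedhere
\]
\end{proof}

\section{Decay of the characteristic function: Proof of Theorem \ref{Characteristic}}\label{DecaySec}

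Put $Y:=\LL^{200}$. The main step is the following estimate.

\begin{thm}\label{Decay}
There is an absolute constant $c_0\in(0,1)$ with the following property. Let $\LL/(\log\LL)^3\le u\le c_0\LL$, let $a_p$ be complex numbers with $|a_p|=u(\log p)/p$, and let $m$ be an integer coprime to $q$. Then
\[
\Bigl|\ex_\chi\,\chi(m)\exp\Bigl(i\re\sum_{p\le Y}a_p\chi(p)\Bigr)\Bigr|\le\exp(-\LL^{3/5}).
\]
\end{thm}

To separate variables we use tensor powers, as in Krivine's proof of Grothendieck's inequality \cite{Kr}.

\begin{lem}\label{Tensor}
For $1\le l\le n$, let $x_l:\mathcal X\to E_l$ and $y_l:\mathcal Y\to E_l$ be bounded maps into a real Euclidean space, with $\sup|x_l|\cdot\sup|y_l|\le\rho_l$, and let $P_l(t)=\sum_{d\ge0}c_{l,d}t^d$ be entire. Then there are vectors $\mathbf u(a)$ and $\mathbf v(b)$ in a complex Hilbert space such that, for all $a\in\mathcal X$ and $b\in\mathcal Y$,
\[
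\prod_{l}P_l\bigl(\ip{x_l(a)}{y_l(b)}\bigr)=\bigl(\mathbf v(b),\mathbf u(a)\bigr),\qquad\|\mathbf v(b)\|\le1,\qquad\|\mathbf u(a)\|\le\prod_l\sum_{d\ge0}|c_{l,d}|\rho_l^d .
\]
\end{lem}

\begin{proof}
By taking tensor products we reduce to $n=1$, and we drop the index $l$. The case where $x$ or $y$ vanishes identically is trivial. Otherwise we may rescale so that $|x|,|y|\le\sqrt\rho$. Choose $\gamma_d$ with $\gamma_d^2=c_d$. In the complexification of $\bigoplus_dE^{\otimes d}$, the vectors $\bigoplus_d\gamma_d\,y^{\otimes d}$ and $\bigoplus_d\overline{\gamma_d}\,x^{\otimes d}$ have inner product $P(\ip xy)$, and each has squared norm at most $\sum_d|c_d|\rho^d$. Rescaling them gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Decay}]
Let $f(\chi)$ be the function being averaged, and suppose that
\[
\alpha:=|\ex_\chi f(\chi)|>\exp(-\LL^{3/5}).
\]
Put $M=Ru$, so that $\LL^{1.095}\le M\le c_0R\LL$. Let $\lambda_j=Ra_{p_j}$ for $j\le\pi(Y)$, and $\lambda_j=0$ for larger $j$. By Chebyshev's estimates,
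\begin{equation}\label{lambda}
|\lambda_j|\asymp M/j\qquad(j\le\pi(Y)).
\end{equation}
In particular, there is an absolute constant $\tau\in(0,1/8]$ such that $|\lambda_j|^2\ge4\tau$ on the set $I^*=\{j:M<j\le2M\}$.

We use a large absolute constant $T$, which is specified in Step 3. We then choose $\varepsilon>0$ small in terms of $\tau$ and $T$, and finally $c_0$ small in terms of $\varepsilon$. The implied constants in this proof do not depend on $T$, $\varepsilon$ or $c_0$. Split the indices into the sets
\[
J=\{j\le\varepsilon M\},\qquad I=\{\varepsilon M<j\le M/\varepsilon\},\qquad K_s=\{2^sM/\varepsilon<j\le2^{s+1}M/\varepsilon\},
\]
where $s$ runs over the integers $s\ge0$ with $2^sM/\varepsilon<\pi(Y)$. Thus $2^s\le Y$ and $I^*\subset I$. Each of $J$, $I$, $I^*$ and $K_s$ is admissible and has at least $\LL^{1.09}$ elements. For a set $B$ of indices put
\[
\Theta_B=\Theta_B(\bchi,\bpsi):=\ip{\lambda S_B(\bchi)}{S_B(\bpsi)},\qquad\text{and let}\qquad\Theta:=\Theta_J+\Theta_I+\sum_s\Theta_{K_s}.
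\]

\medskip
\emph{Step 1: passing to a bilinear phase.}
Let $H(\bchi)=\ex_\psi\prod_{a=1}^Rf(\chi_a\overline\psi)^{(-1)^a}$. Since $|f|=1$, $R$ is even and the characters form a group, we have $\ex_{\bchi}H(\bchi)=\alpha^R$. As $|H|\le1$, it follows that $|H(\bchi)|\ge\alpha^R/2$ with probability at least $\alpha^R/2$. Moreover, by \eqref{bilinear},
\[
|H(\bchi)|^R=\ex_{\bpsi}\prod_{a,b=1}^Rf(\chi_a\overline{\psi_b})^{(-1)^{a+b}}=\ex_{\bpsi}e^{i\Theta}.
\]
The factors involving $m$ have cancelled, because $\sum_a(-1)^a=0$. Put $\beta=\exp(-2\LL^{4/5})$, and note that $(\alpha^R/2)^R\ge2\beta$. We conclude that
\begin{equation}\label{biased}
\ex_{\bpsi}e^{i\Theta(\bchi,\bpsi)}\ge2\beta
\end{equation}
for a set of $\bchi$ of probability at least $2\beta$.

\medskip
\emph{Step 2: good tuples.}
Let $d_s=\lceil\varepsilon^{1/2}2^{-s/4000}M\rceil$. Since $2^{s/4000}\le\LL^{1/20}$, we have $d_s\ge\LL^{1.04}$. Let $\G$ be the set of $\bchi$ which satisfy \eqref{norm} for each of the sets $J$, $I$, $I^*$ and $K_s$, and for which
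\begin{align}
\ex_{\bpsi}\exp\bigl(T|\Theta_{K_s}|\bigr)&\le e^{d_s}\quad\text{for all }s,\label{goodtail}\\
\ex_{\bpsi}\exp\bigl(2\tau\ip{S_{I^*}(\bchi)}{S_{I^*}(\bpsi)}\bigr)&\le\exp(4\tau^2|I^*|+2\LL).\label{goodball}
\end{align}
By \eqref{lambda}, the vector $\mu=(T\lambda_j)_{j\in K_s}$ satisfies $\sum|\mu_j|\ll TM$ and $|\mu|^2\ll T^2\varepsilon2^{-s}M$. For small $\varepsilon$ and $c_0$, Lemma \ref{Sums}(ii) therefore applies to it, and $|\mu|^2+2\LL\le d_s$. The same lemma applies to the constant vector $2\tau$ on $I^*$. Together with Lemma \ref{Sums}(i), this shows that the complement of $\G$ has probability
\begin{equation}\label{Gprob}
\ll(\log\LL)\exp(-\LL^{0.9})=o(\beta).
\end{equation}
Hence the set $\E$ of those $\bchi\in\G$ which satisfy \eqref{biased} has probability at least $\beta$.

\medskip
\emph{Step 3: the large primes.}
Fix $\bchi\in\E$, and let $P_s(t)=\sum_{0\le d<d_s}(it)^d/d!$. Then
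\[
|e^{i\Theta_{K_s}}-P_s(\Theta_{K_s})|\le r_s:=\bigl(e|\Theta_{K_s}|/d_s\bigr)^{d_s},
\]
and so
\begin{equation}\label{producterror}
\Bigl|\prod_se^{i\Theta_{K_s}}-\prod_sP_s(\Theta_{K_s})\Bigr|\le\sum_{\mathcal S\ne\emptyset}\ \prod_{s\in\mathcal S}r_s,
\end{equation}
where $\mathcal S$ runs over the non-empty sets of values of $s$. There are at most $2Y$ such sets.

Given $\mathcal S$, put $D=\sum_{s\in\mathcal S}d_s$ and $w_s=d_s/D$. From \eqref{goodtail} and the inequality $t^D\le(D/(eT))^De^{Tt}$, valid for $t\ge0$, we get $\ex_{\bpsi}|\Theta_{K_s}|^D\le(D/T)^D$ for $s\in\mathcal S$. H\"older's inequality then gives
\[
\ex_{\bpsi}\prod_{s\in\mathcal S}r_s\le\Bigl(\frac eT\Bigr)^D\exp\Bigl(D\sum_{s\in\mathcal S}w_s\log\frac1{w_s}\Bigr).
\]
If $s_0=\min\mathcal S$, then $w_s\le d_s/d_{s_0}\le2\cdot2^{-(s-s_0)/4000}$. Since $w\log(1/w)\le\sqrt w$, the last sum over $s$ is at most an absolute constant $C_0$. We take $T=e^{C_0+2}$. The mean above is then at most $e^{-D}\le e^{-\LL}$, so \eqref{producterror} has mean at most $2Ye^{-\LL}=o(\beta)$.

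In \eqref{biased} we first discard the tuples $\bpsi\notin\G$, using \eqref{Gprob}, and then apply \eqref{producterror}. This gives
\begin{equation}\label{truncated}
\Bigl|\ex_{\bpsi}\mathbf 1_\G(\bpsi)\,e^{i\Theta_J+i\Theta_I}\prod_sP_s(\Theta_{K_s})\Bigr|\ge\beta\qquad(\bchi\in\E).
\end{equation}

\medskip
\emph{Step 4: the middle and small primes.}
Apply Proposition \ref{Net} to $I$ and $\E$, with $\eta=\varepsilon^6$. Condition \eqref{Nrange} holds if $c_0\le\kappa\varepsilon^7/4$. By Markov's inequality, there is a set $\Omega\subset\C^I$ with $\pr(Z\in\Omega)\ge1/2$, such that for each $z\in\Omega$ we can choose $\bchi_z\in\E$ with
\begin{equation}\label{approx}
|z-S_I(\bchi_z)|^2\le22\eta|I|\le22\varepsilon^5M .
\end{equation}
Let $c_z$ be a point of the lattice $\mathbb Z[i]^J$ nearest to $\lambda S_J(\bchi_z)$, and let $\mathcal C=\{c_z:z\in\Omega\}$. For small $\varepsilon$ we have $|\lambda_j|\ge1$ on $J$. By \eqref{norm}, every $c\in\mathcal C$ therefore satisfies $\sum_{j\in J}|c_j/\lambda_j|^2\le6|J|$. Consequently, for some absolute constant $C$,
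\begin{equation}\label{cells}
|\mathcal C|\le e^{6|J|}\prod_{j\in J}\sum_{n\in\mathbb Z[i]}e^{-|n/\lambda_j|^2}\le\prod_{j\le\varepsilon M}\Bigl(\frac{CM}j\Bigr)^2\le\exp\bigl(O(\varepsilon^{1/4}M)\bigr).
\end{equation}

\medskip
\emph{Step 5: separating the variables.}
For $z\in\Omega$ and $\bpsi\in\G$, the expression averaged in \eqref{truncated}, taken at $\bchi=\bchi_z$, equals
\[
e^{i\ip{c_z}{S_J(\bpsi)}+i\ip{\lambda z}{S_I(\bpsi)}}\,\Gamma(z,\bpsi),
\]
where
\[
\Gamma(z,\bpsi)=e^{i\ip{\lambda S_J(\bchi_z)-c_z}{S_J(\bpsi)}}\,e^{i\ip{\lambda(S_I(\bchi_z)-z)}{S_I(\bpsi)}}\prod_sP_s\bigl(\ip{\lambda S_{K_s}(\bchi_z)}{S_{K_s}(\bpsi)}\bigr).
\]
By \eqref{norm}, \eqref{lambda} and \eqref{approx}, the vectors occurring in $\Gamma$ satisfy
\begin{align*}
|\lambda S_J(\bchi_z)-c_z|^2&\ll\varepsilon M,&|S_J(\bpsi)|^2&\ll\varepsilon M,\\
|\lambda(S_I(\bchi_z)-z)|^2&\ll\varepsilon^3M,&|S_I(\bpsi)|^2&\ll M/\varepsilon,\\
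|\lambda S_{K_s}(\bchi_z)|^2&\ll2^{-s}\varepsilon M,&|S_{K_s}(\bpsi)|^2&\ll2^sM/\varepsilon .
\end{align*}
So Lemma \ref{Tensor} applies to $\Gamma$, with $\rho_l\ll\varepsilon M$ for the two exponentials, and with $\rho_l=C_1M$ for each polynomial $P_s$, where $C_1\ge1$ is absolute. Since $d_s\le C_1M$,
\[
\log\sum_{d<d_s}\frac{(C_1M)^d}{d!}\le d_s\log\frac{eC_1M}{d_s}\ll\sqrt{d_sM}\ll\varepsilon^{1/4}2^{-s/8000}M,
\]
and this is summable in $s$. We obtain $\Gamma(z,\bpsi)=(\mathbf v(\bpsi),\mathbf u(z))$, with $\|\mathbf v(\bpsi)\|\le1$ and $\|\mathbf u(z)\|\le\exp(O(\varepsilon^{1/4}M))$.

For $c\in\mathcal C$ and any $z\in\C^I$, define the vector
\[
W_c(z)=\ex_{\bpsi}\mathbf 1_\G(\bpsi)\,e^{i\ip c{S_J(\bpsi)}+i\ip{\lambda z}{S_I(\bpsi)}}\,\mathbf v(\bpsi).
\]
By \eqref{truncated} we have $\beta\le\|\mathbf u(z)\|\,\|W_{c_z}(z)\|$ for $z\in\Omega$. Since $\pr(Z\in\Omega)\ge1/2$, it follows that
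\begin{equation}\label{lower}
\frac{\beta^2}2\le\exp\bigl(O(\varepsilon^{1/4}M)\bigr)\sum_{c\in\mathcal C}\ex\|W_c(Z)\|^2 .
\end{equation}

\medskip
\emph{Step 6: the Gaussian average.}
We expand the square and use $\ex\,e^{i\ip Zw}=e^{-|w|^2/4}$. This gives
\[
\ex\|W_c(Z)\|^2\le\ex_{\bpsi,\bpsi'}\mathbf 1_\G(\bpsi)\mathbf 1_\G(\bpsi')\exp\Bigl(-\tfrac14\bigl|\overline\lambda\bigl(S_I(\bpsi)-S_I(\bpsi')\bigr)\bigr|^2\Bigr).
\]
Keep only the coordinates in $I^*$. For $\bpsi,\bpsi'\in\G$, \eqref{norm} shows that the exponent is at most
\[
-\tau|S_{I^*}(\bpsi)-S_{I^*}(\bpsi')|^2\le-\tau|I^*|+2\tau\ip{S_{I^*}(\bpsi)}{S_{I^*}(\bpsi')} .
\]
Averaging over $\bpsi'$ by means of \eqref{goodball}, and recalling that $\tau\le1/8$, we get
\[
\ex\|W_c(Z)\|^2\le\exp(-\tau|I^*|/2+2\LL)\le e^{-\tau M/3}.
\]
We insert this and \eqref{cells} in \eqref{lower}. If $\varepsilon$ is small enough, the result is $\beta^2/2\le e^{-\tau M/4}$. This is impossible, since $\beta=\exp(-2\LL^{4/5})$ and $M\ge\LL$.
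\end{proof}

\begin{proof}[Proof of Theorem \ref{Characteristic}]
Let $F(\chi)=-\sum_{n\le Y}\Lambda(n)\chi(n)/n$. By \cite[Proposition 3.2]{LL}, with $\delta=1/5$ and exponent $1$, we have
\[
\frac{L'}L(1,\chi)=F(\chi)+O(Y^{-1/20})
\]
whenever $\chi\ne\chi_0$ and $L(s,\chi)$ has no zero with $\re s>4/5$ and $|\operatorname{Im}s|\le Y^{1/5}$. By Montgomery's zero density theorem \cite[Theorem 12.1]{Mo}, the total number of such zeros, over all $\chi\bmod q$, is $\ll(qY^{1/5})^{1/2}\LL^9\ll q^{3/4}$. Hence, for $u:=|\xi|\le c_0\LL$,
\begin{equation}\label{short}
\Phi_q(\xi)=\ex_\chi e^{i\ip\xi{F(\chi)}}+O(\LL^{-9}).
\end{equation}

Suppose first that $u\le\LL/(\log\LL)^3$. Then $\ip\xi{F(\chi)}$ and $\ip\xi{F(\X)}$ are both $\ll u\log Y=o(k)$. Expanding the exponential to order $k$ and using \eqref{matching}, we get
\[
\ex_\chi e^{i\ip\xi{F(\chi)}}=\ex\,e^{i\ip\xi{F(\X)}}+O(e^{-k}).
\]
Since $\ex|\Lr-F(\X)|^2=\sum_{n>Y}\Lambda(n)^2/n^2\ll\LL^{-199}$, the right side is $\Phr(\xi)+O(\LL^{-9})$, as required.

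Now suppose that $\LL/(\log\LL)^3<u\le c_0\LL$. By Lemma \ref{Model} we have $\Phr(\xi)\ll\LL^{-9}$, so it suffices to bound the mean in \eqref{short}. Put $a_p=-\overline\xi(\log p)/p$. Then
\[
\ip\xi{F(\chi)}=\re\sum_{p\le Y}a_p\chi(p)+\sum_{p\le\sqrt Y}h_p(\arg\chi(p)),\qquad h_p(\theta):=-\re\sum_{\substack{l\ge2\\p^l\le Y}}\frac{\overline\xi\log p}{p^l}e^{il\theta}.
\]
We have $h_p'\ll u(\log p)/p^2$. By the Cauchy--Schwarz inequality and Parseval's identity, the moduli of the Fourier coefficients of $e^{ih_p}$ have sum at most $1+O(u(\log p)/p^2)$. The product of these bounds over $p$ is $\exp(O(\sqrt u))$, as one sees by treating $p\le\sqrt u$ and $p>\sqrt u$ separately. Thus $\prod_pe^{ih_p(\arg\chi(p))}$ is a linear combination of the functions $\chi\mapsto\chi(m)$ with $(m,q)=1$, and the moduli of its coefficients have sum at most $\exp(O(\sqrt\LL))$. Theorem \ref{Decay} now gives
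\[
\bigl|\ex_\chi e^{i\ip\xi{F(\chi)}}\bigr|\le\exp\bigl(O(\sqrt\LL)-\LL^{3/5}\bigr)\ll\LL^{-9}.\qedhere
\]
\end{proof}

\begin{rem}\label{Limit}
The upper bound for $N$ in \eqref{Nrange} is sharp up to a constant factor. Indeed, there are fewer than $q^R$ tuples $\bchi$, so the function $h$ in the proof of Proposition \ref{Net} satisfies $\ex\,h(Z)\le\sqrt{2NR\log q}$. For small $\eta$, the conclusion of that proposition is therefore false once $N\ge100R\log q$. Our argument needs $N\gg R|\xi|$, so it cannot reach frequencies $\xi$ beyond a constant multiple of $\log q$, whatever the choice of $R$.
\end{rem}

\end{document}
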